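\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\operatorname{ad}}

\title{Groups containing all groups of order $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. A finite group is called $p^n$-universal if it contains a copy
of every group of order $p^n$. Let $p^{f_p(n)}$ be the least order of such a group.
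Counting subgroups shows that $f_p(n)$ is at least quadratic in $n$.

We prove that there is no polynomial bound on $f_p(n)$ valid for all primes:
one has $f_p(n) \ge n^{c \log n / \log\log n}$ when $n$ is large and $p$ exceeds
an explicit function of $n$. The same lower bound holds, in characteristic zero,
for the dimension of a Lie algebra containing all nilpotent Lie algebras of
dimension $n$. The proof rests on a rigidity property of one-parameter families
of central products. The growth of $f_p(n)$ for a fixed prime is left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\begin{flushright}
\begin{minipage}{0.72\linewidth}
\itshape
Est-ce assez ? dites-moi ; n'y suis-je point encore ?\\
Nenni. M'y voici donc ? Point du tout. M'y voil\`a ?\\
Vous n'en approchez point.\\[2pt]
\hspace*{\fill}\upshape (Jean de La Fontaine, \emph{Fables}, 1668.)
\end{minipage}
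\end{flushright}

\section{Introduction}

\subsection{Universal $p$-groups}

Let $p$ be a prime and $n$ a positive integer. A finite group is called
\textbf{$p^n$-universal} if every group of order $p^n$ is isomorphic to one of its
subgroups. This property passes to Sylow $p$-subgroups. The least order of a
$p^n$-universal group is therefore a power of $p$, which we denote by $p^{f_p(n)}$.
For example $f_p(1) = 1$ and $f_p(2) = 3$.

Two general estimates are classical in spirit. By Cayley's Theorem, the symmetric
group of degree $p^n$ is $p^n$-universal, so that $f_p(n) \le (p^n-1)/(p-1)$.
On the other hand, a group of order $p^N$ has at most $p^{nN}$ subgroups of order
$p^n$, while Higman \cite{Higm--60} has constructed at least $p^{2n^2(n-6)/27}$
groups of that order. Hence $f_p(n) \ge \frac{2}{27} n(n-6)$.

Kohl has asked whether $f_p(n)$ grows faster than polynomially and slower than
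exponentially \cite[Problem 18.51]{Kour}. Cameron, Craven, Dorbidi, Harper and
Sambale \cite{CCDHS--24}, who speak of $p^n$-covers, record the quadratic lower
bound and ask for better estimates. They ask in particular about bounds
$f_p(n) \le F(n)$ with $F$ independent of $p$. We are not aware of any earlier
lower bound of larger order than $n^2$, for any range of primes.

Our main result shows that such a function $F$ cannot be a polynomial.
It is proved in Section~\ref{Section:end}.

\begin{thm}\label{thm:main}
There is a constant $c > 0$ such that, for every sufficiently large integer $n$
and every prime $p$,
$$
f_p(n) \ge \min \Big\{ n^{c \log n / \log\log n}, \ \frac{\log_2 p - 1}{n} \Big\}.
$$
\end{thm}

\begin{cor}\label{cor:nopoly}
Let $a$ be a positive integer. If $n$ is large enough and $p > 2^{n^{a+1}+1}$,
then no group of order at most $p^{n^a}$ is $p^n$-universal.
In particular, there is no polynomial $F$ such that $f_p(n) \le F(n)$ for all $p$ and $n$.
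\end{cor}

\begin{proof}
Both terms of the minimum in Theorem~\ref{thm:main} exceed $n^a$.
\end{proof}

\begin{rem}
Corollary~\ref{cor:nopoly} settles the question of polynomial growth in the form
which is uniform in $p$. It does not settle Kohl's problem as stated, where $p$ is
fixed and $n$ tends to infinity. Example~\ref{exe:binary} shows that the groups
used here cannot do so.
\end{rem}

Any given polynomial bound already fails for groups of exponent $p$ and bounded
nilpotency class. Let $p^{f_p(n,\kappa)}$ be the least order of a group containing
all groups of order $p^n$, exponent $p$ and class at most $\kappa$. For large
primes, the degree of growth of $f_p(n,\kappa)$ is linear in $\kappa$:

\begin{thm}\label{thm:class}
Let $a$ be a positive integer and set $\kappa = 64a+1$. There is a constant
$c_a > 0$ such that
$$
c_a \, n^a \le f_p(n,\kappa) \le (n+1)^{2\kappa}
$$
whenever $n$ is large enough with respect to $a$, and $p$ is large enough with
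respect to $a$ and $n$.
\end{thm}

\subsection{Universal Lie algebras}

Let $K$ be a field of characteristic zero. A Lie algebra over $K$ is called
\textbf{$n$-universal} if it contains a copy of every nilpotent Lie algebra of
dimension $n$ over $K$. We denote by $u_K(n)$ the least dimension of such a Lie algebra.

\begin{thm}\label{thm:Lie}
There is a constant $c > 0$ such that $u_K(n) \ge n^{c \log n/\log\log n}$ for
every sufficiently large $n$ and every field $K$ of characteristic zero.
\end{thm}

\begin{cor}
Let $G$ be a finitely generated torsion-free nilpotent group containing all
finitely generated torsion-free nilpotent groups of Hirsch length $n$. If $n$ is
large enough, the Hirsch length of $G$ is at least $n^{c \log n/\log\log n}$.
\end{cor}

\begin{proof}
By the Mal'cev correspondence \cite[Chapter 6]{Sega--83}, the rational Lie algebra
of $G$ is $n$-universal, and its dimension is the Hirsch length of $G$.
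\end{proof}

\subsection{Universal versus linear embeddings}

Let $\mu_K(n)$ be the least integer such that every nilpotent Lie algebra of
dimension $n$ over $K$ has a faithful representation of dimension $\mu_K(n)$.
It is finite by a theorem of Birkhoff \cite{Birk--37}, and at most exponential in
$n$ by a theorem of Burde \cite{Burd--98}. In his work on Milnor's problem about
affine structures, Benoist \cite{Beno--95} showed that it can exceed $n+1$.

Matrix algebras provide universal Lie algebras. One might hope to do much better
with other Lie algebras, since a direct summand of dimension $n$ is enough to
accommodate a given algebra, however large its faithful representations are.
The first step of our proof, in Section~\ref{Section:families}, shows that the gain
is at most polynomial.

\begin{prop}\label{prop:equiv}
If $K$ is algebraically closed of characteristic zero, then
$$
u_K(n) \le \mu_K(n)^2 \qquad \text{and} \qquad \mu_K(n) \le n \big( u_K(2n-1) + 1 \big).
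$$
\end{prop}

The reason is as follows. Two copies of a Lie algebra can be glued along a central
line, and the gluing depends on a scalar $t$. If one Lie algebra contains the
result for many values of $t$, then the embeddings can be differentiated with
respect to $t$. This produces a representation which is faithful on that line.

The second step is the construction of central elements which act trivially in all
small representations. It occupies Sections~\ref{Section:ring} to~\ref{Section:reps}.

\begin{thm}\label{thm:hard}
Let $r$ and $k$ be positive integers, and set $m = 2r+1$. There is a Lie ring $L$,
free of finite rank $d$ over $\Z$, with a central basis element $z$, such that:
\begin{enumerate}[label=(\roman*)]
\item\label{hard1}
$L$ is nilpotent of class at most $8m+9$, and $d \le C_m k^2$, where $C_m$ depends
only on $m$ and satisfies $C_m \le m^{2m}$ for $m$ large;
\item\label{hard2}
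if $K$ is a field of characteristic $0$ or larger than $d$, then every
representation $\rho$ of $L \otimes K$ with $\rho(z) \ne 0$ has dimension at least
$k^{(r+1)/2}$.
\end{enumerate}
\end{thm}

It follows that $\mu_K(n)$, the bound in Ado's Theorem for nilpotent Lie algebras,
is not polynomial either. Here this is an intermediate step, for which we claim no
priority.

Several ingredients come from elsewhere. That the derivative of a family of
homomorphisms is a cocycle is the starting point of deformation theory
\cite{NiRi--67}. The ring $L$ is a central extension of a matrix algebra by a cyclic
cocycle, as in Kassel and Loday \cite{KaLo--82}. The operator $S$ of
Section~\ref{Section:complex} is a simplicial form of Connes' periodicity operator,
whose relation to Euler classes for group rings was found by Burghelea
\cite{Burg--85}. The cocycles of Section~\ref{Section:reps} are modelled on Connes'
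characters of Fredholm modules \cite{Conn--85}. We prove directly what we need,
and no knowledge of cyclic cohomology is assumed.

\section{From central products to representations}\label{Section:families}

In this section, $K$ is a field, $L$ is any Lie algebra of finite dimension $d$
over $K$, and $z$ is a non-zero central element of $L$. For $t \in K$, we define the
\textbf{central product}
$$
L_t = (L \oplus L) \, / \, K(z, -tz),
$$
which has dimension $2d-1$. An embedding of $L_t$ in a Lie algebra $U$ yields two
homomorphisms $\varphi_1, \varphi_2 \colon L \to U$ with
\begin{equation}\label{eq:glue}
\varphi_1(z) = t \, \varphi_2(z) \qquad \text{and} \qquad \varphi_2(z) \ne 0 .
\end{equation}

\subsection{The derivative of a homomorphism}

Let $U$ be a Lie algebra of finite dimension $N$ over $K$, let $K'$ be an extension
field of $K$, and let $\partial$ be a derivation of $K'$ vanishing on $K$. We also
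write $\partial$ for the map $\mathrm{id} \otimes \partial$ on $U' = U \otimes_K K'$.
It satisfies the Leibniz rule for the bracket and for multiplication by scalars.

\begin{lem}\label{lem:derive}
For every homomorphism $\varphi \colon L \otimes_K K' \to U'$ with
$\partial \varphi(z) \ne 0$, there is a representation $\rho$ of $L \otimes_K K'$
of dimension $N+1$ with $\rho(z) \ne 0$.
\end{lem}

\begin{proof}
For $x \in L$, define an endomorphism of $U' \oplus K'$ by
$$
\rho(x)(u, \lambda) = \big( [\varphi(x), u] + \lambda \, \partial\varphi(x), \ 0 \big).
$$
The map $\rho$ is $K$-linear on $L$. It preserves brackets, because
$$
\partial \varphi([x,y]) = [\varphi(x), \partial\varphi(y)] - [\varphi(y), \partial\varphi(x)]
\qquad (x, y \in L).
$$
Extend it $K'$-linearly. We have $\rho(z)(0,1) = (\partial\varphi(z), 0) \ne 0$.
\end{proof}

\subsection{On Lie algebras containing many central products}

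We use two standard facts on degrees over an algebraically closed field; see
\cite{Hein--83} and \cite{HeSc--82}.
\begin{enumerate}[label=(\alph*)]
\item\label{Bez1}
If a subset of affine $D$-space is defined by any number of equations of degree at
most $2$, the sum of the degrees of its irreducible components is at most $2^D$.
\item\label{Bez2}
The closure of the image of an irreducible affine variety $W$ under a linear
projection has degree at most $\deg W$.
\end{enumerate}

\begin{prop}\label{prop:many}
Let $U$ be a Lie algebra of dimension $N$ over $K$, and set $B = 2^{2dN+1}$.
Assume that the characteristic of $K$ is $0$ or larger than $B$, and that $L_t$
embeds in $U$ for more than $B$ values of $t \in K$.

Then, for some extension field $K'$ of $K$, there is a representation $\rho$ of
$L \otimes_K K'$ of dimension $N+1$ with $\rho(z) \ne 0$.
\end{prop}

\begin{proof}
We may extend scalars and assume that $K$ is algebraically closed. Choose bases of
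$L$ and $U$. Consider the triples $(t, \varphi_1, \varphi_2)$, where $t \in K$ and
$\varphi_1, \varphi_2 \colon L \to U$ are homomorphisms with
$\varphi_1(z) = t\varphi_2(z)$. They form a subset of affine $(2dN+1)$-space defined
by equations of degree at most $2$. By \ref{Bez1} and the hypothesis, some
irreducible component $W$ contains two points which satisfy \eqref{eq:glue} and have
different coordinates $t$. Moreover $\deg W \le B$.

Let $K'$ be the function field of $W$. The coordinate functions define an element
$t \in K'$, transcendental over $K$, and homomorphisms
$\varphi_1, \varphi_2 \colon L \otimes_K K' \to U'$ satisfying \eqref{eq:glue}.

We claim that $K'$ has a derivation $\partial$ over $K$ with $\partial t = 1$.
Choose among the coordinate functions a transcendence basis $y_1 = t, y_2, \dots, y_e$.
Let $y$ be any other coordinate function. By \ref{Bez2}, the closure of the image of
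$W$ under $(y_1, \dots, y_e, y)$ is a hypersurface of degree at most $B$. Thus $y$
has degree at most $B$ over $K(y_1, \dots, y_e)$, and it is separable over this
field by the assumption on the characteristic. Hence $K'$ is a finite separable
extension of $K(y_1, \dots, y_e)$, and $\partial/\partial y_1$ extends to $K'$.
The claim follows.

Applying $\partial$ to \eqref{eq:glue}, we find
$$
\partial\varphi_1(z) - t \, \partial\varphi_2(z) = \varphi_2(z) \ne 0 .
$$
Therefore Lemma~\ref{lem:derive} applies to $\varphi_1$ or to $\varphi_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
The Lie algebra $\mathfrak{gl}_{\mu_K(n)}(K)$ is $n$-universal, whence the first
inequality.

Let $L$ be nilpotent of dimension $n$, and set $N = u_K(2n-1)$. For each non-zero
central element $z$, the algebras $L_t$ are nilpotent of dimension $2n-1$.
Proposition~\ref{prop:many} gives a representation of dimension $N+1$ which does not
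kill $z$. It is defined over an extension of $K$, and by the Nullstellensatz there
is also one over $K$. A direct sum of at most $n$ such representations is injective
on the centre of $L$. It is then faithful, since every non-zero ideal of a nilpotent
Lie algebra meets the centre non-trivially.
\end{proof}

\section{A Lie ring built from a Heisenberg group}\label{Section:ring}

Until the end of Section~\ref{Section:reps}, we fix positive integers $r$ and $k$,
and we set
$$
m = 2r+1, \qquad \ell = 8(m+1), \qquad q = 4m\ell, \qquad T = \tfrac12 \ell q = 4(m+1)q .
$$

\subsection{A truncated group ring}

For $x, y \in \Z^m$, write $|x| = \max_i |x_i|$ and
$$
\omega(x,y) = \sum_{i=1}^r (x_{2i-1} y_{2i} - x_{2i} y_{2i-1}), \qquad \chi(x) = x_m .
$$
Note that $|\omega(x,y)| \le m |x| |y|$. Let $\Gamma$ be the set $\Z^m \times \Z$
with the group law
$$
(x, s)(x', s') = \big( x+x', \ s+s'+\omega(x,x') \big).
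$$
The inverse of $(x,s)$ is $(-x,-s)$. We denote the two coordinates of $g \in \Gamma$
by $x(g)$ and $s(g)$, and we write $\chi(g)$ for $\chi(x(g))$. The element
$\zeta = (0,T)$ is central.

An \textbf{atom} is an element $g \in \Gamma$ with $|x(g)| \le 1$ and $s(g) \ge q$.
A \textbf{word} is a finite sequence of atoms, and its \textbf{value} is their
product. If $g$ is the value of a word of length $j \le 4\ell$, then
$$
s(g) \ge jq - \tfrac12 m j^2 \ge j(q - 2m\ell) = \tfrac12 jq .
$$
Since $s(\zeta) = \frac12 \ell q$, we obtain:
\begin{equation}\label{eq:gap}
\text{a word of value $\zeta$ and length at most $4\ell$ has length at most $\ell$.}
\end{equation}

Let $\Sigma$ be the set of values of non-empty initial segments of words of value
$\zeta$ and length at most $\ell$. As $\zeta$ is central, these words are stable
under cyclic permutations. Hence $\Sigma$ contains the values of all their non-empty
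segments. Every $g \in \Sigma$ satisfies $|x(g)| \le \ell$ and $0 < s(g) \le T$, so that
\begin{equation}\label{eq:size}
|\Sigma| \le (2\ell+1)^m \, T .
\end{equation}

Let $A$ be the free $\Z$-module with basis $\Sigma$. Define a bilinear product and a
bilinear form on $A$ by setting, for $g, h \in \Sigma$,
$$
g \cdot h = \begin{cases} gh & \text{if } gh \in \Sigma, \\ 0 & \text{otherwise,} \end{cases}
\qquad
\phi(g,h) = \begin{cases} \chi(h) & \text{if } gh = \zeta, \\ 0 & \text{otherwise.} \end{cases}
$$

\begin{lem}\label{lem:A}
The ring $A$ is associative and $A^{\ell+1} = 0$. The form $\phi$ is alternating, and
$$
\phi(a_1 \cdot a_2, a_3) + \phi(a_2 \cdot a_3, a_1) + \phi(a_3 \cdot a_1, a_2) = 0
\qquad (a_1, a_2, a_3 \in A).
$$
\end{lem}

\begin{proof}
Let $g_1, g_2, g_3 \in \Sigma$ and $g = g_1g_2g_3$. Suppose that $g \in \Sigma$.
Concatenate words of length at most $\ell$ with values $g_1$, $g_2$, $g_3$ and
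$g^{-1}\zeta$, the last one possibly empty. By \eqref{eq:gap}, the result has length
at most $\ell$. Hence $g_1g_2$ and $g_2g_3$ lie in $\Sigma$, and both
$(g_1 \cdot g_2) \cdot g_3$ and $g_1 \cdot (g_2 \cdot g_3)$ equal $g$.
If $g \notin \Sigma$, both vanish. This proves associativity.

If $g_1 \cdot \ldots \cdot g_j \ne 0$, the same use of \eqref{eq:gap} shows, by
induction on $j$, that the concatenation of words of length at most $\ell$ with
values $g_1, \dots, g_j$ has length at most $\ell$. These words are non-empty,
so that $j \le \ell$.

If $gh = \zeta$, then $hg = \zeta$ and $\chi(g) = -\chi(h)$. Thus $\phi$ is
alternating. Evaluate finally the displayed sum on $g_1, g_2, g_3 \in \Sigma$.
Its three terms vanish unless $g_1g_2g_3 = \zeta$. In that case $g_1g_2$, $g_2g_3$
and $g_3g_1$ lie in $\Sigma$ by \eqref{eq:gap}, and the sum is $\chi(\zeta) = 0$.
\end{proof}

\subsection{The Lie ring $L$}

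Let $I$ be a set of size $(r+1)(k+2)$, and let $M_I(A)$ be the ring of $I \times I$
matrices over $A$. We set $L = M_I(A) \oplus \Z z$, where $z$ is central and
$$
[P,Q] = PQ - QP + \sum_{\alpha, \beta \in I} \phi(P_{\alpha\beta}, Q_{\beta\alpha}) \, z
\qquad (P, Q \in M_I(A)).
$$
The coefficient of $z$ is an alternating form on $M_I(A)$. It inherits from $\phi$
the identity of Lemma~\ref{lem:A}, which gives the Jacobi identity. We write
$E_{\alpha\beta}(g)$ for the matrix whose only non-zero entry is $g \in \Sigma$, in
position $(\alpha,\beta)$. Note that $E_{\alpha\beta}(g)$ and
$E_{\alpha'\beta'}(g')$ commute unless $\beta = \alpha'$ or $\beta' = \alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}\ref{hard1}]
By Lemma~\ref{lem:A}, the Lie ring $L$ is nilpotent of class at most
$\ell + 1 = 8m+9$. Its rank is $d = |I|^2 |\Sigma| + 1$. By \eqref{eq:size}, we have
$d \le C_m k^2$ with
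$$
C_m = 10 (r+1)^2 (16m+17)^m \cdot 128 \, m (m+1)^2 = m^{(1+o(1))m}. \qedhere
$$
\end{proof}

Until the end of Section~\ref{Section:reps}, we let $K$ be a field of characteristic
$0$ or larger than $d$. The set $\Sigma$ contains $(0,s)$ for $q \le s \le T-q$, so
that $d$ exceeds both $T$ and $|I|$. Thus all positive integers up to
$\max\{T, |I|\}$ are invertible in $K$. This justifies every division made below.

\subsection{Products which vanish in small representations}

A \textbf{step} is an element $g \in \Gamma$ such that
$$
|x(g)| \le 1 \qquad \text{and} \qquad 2q \le s(g) \le T - 2q .
$$
Set $\eta = (0,q)$. If $g$ is a step, then so is $g^{-1}\zeta$, and
$(g\eta^{-1}, \eta, g^{-1}\zeta)$ is a word of value $\zeta$. Hence $g$,
$g\eta^{-1}$ and $\eta$ lie in $\Sigma$.

\begin{lem}\label{lem:vanish}
Let $\rho$ be a representation of $L \otimes K$ on a space $M$ with
$\dim M < k^{(r+1)/2}$. For $0 \le j \le r$, let $e_j = E_{\alpha_j\beta_j}(g_j)$,
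where the $g_j$ are steps and the $2r+2$ indices $\alpha_j, \beta_j$ are pairwise
distinct.

Then $\rho(e_0)\rho(e_1) \cdots \rho(e_r) = 0$.
\end{lem}

\begin{proof}
Label the remaining elements of $I$ as $\gamma_{ji}$, with $0 \le j \le r$ and
$1 \le i \le k$. Set
$$
P_{ji} = \rho\big(E_{\alpha_j \gamma_{ji}}(g_j\eta^{-1})\big), \qquad
Q_{ji} = \rho\big(E_{\gamma_{ji} \beta_j}(\eta)\big).
$$
We have $[P_{ji}, Q_{ji}] = \rho(e_j)$, and all other pairs among the operators
$P_{ji}$, $Q_{ji}$, $\rho(e_j)$ commute. Therefore
$\ad P_{0 i_0} \circ \dots \circ \ad P_{r i_r}$ maps $Q_{0 i'_0} \cdots Q_{r i'_r}$
to $\rho(e_0) \cdots \rho(e_r)$ if $i_j = i'_j$ for all $j$, and to $0$ otherwise.
If $\rho(e_0) \cdots \rho(e_r)$ were non-zero, the $k^{r+1}$ operators
$Q_{0 i_0} \cdots Q_{r i_r}$ would be linearly independent. This is impossible, since
$\dim \End(M) < k^{r+1}$.
\end{proof}

\section{A complex whose simplices are cyclically ordered}\label{Section:complex}

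\subsection{Positive enumerations}

Set $\overline\Gamma = \Gamma/\langle \zeta \rangle$. The homomorphism $x$ descends
to $\overline\Gamma$, with kernel cyclic of order $T$. Two elements
$u, v \in \overline\Gamma$ are called \textbf{adjacent} if $u^{-1}v$ is the image of
a step. This step is then unique, and we denote it by $g(u,v)$. The relation is
symmetric, and $g(v,u) = g(u,v)^{-1}\zeta$. Let $Y$ be the simplicial complex whose
simplices are the finite sets of pairwise adjacent elements of $\overline\Gamma$.
The group $\overline\Gamma$ acts on $Y$ by left translations, and this action
preserves the steps $g(u,v)$.

An enumeration $(u_0, \dots, u_j)$ of the vertices of a simplex is called
\textbf{positive} if there are lifts $\tilde u_0, \dots, \tilde u_j \in \Gamma$ such
that $\tilde u_i^{-1} \tilde u_{i'}$ is a step whenever $i < i'$. Such lifts are
unique up to multiplication by a common power of $\zeta$.

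\begin{lem}\label{lem:cyclic}
Every simplex of $Y$ has a positive enumeration, and its positive enumerations are
the cyclic permutations of any one of them. A subsequence of a positive enumeration
is positive.
\end{lem}

\begin{proof}
Choose a vertex $u_0$ and a lift $\tilde u_0$. Lift every other vertex $v$ to
$\tilde u_0 \, g(u_0,v)$, and list these vertices as $u_1, \dots, u_j$ so that
$s(g(u_0,u_i))$ is non-decreasing. For $0 < i < i'$, we have
$$
-2q < -m \le s(\tilde u_i^{-1} \tilde u_{i'}) \le T - 4q + m < T .
$$
By adjacency, this integer is congruent modulo $T$ to an element of $[2q, T-2q]$,
so it belongs to that interval. The enumeration is thus positive.

It is the only positive enumeration beginning with $u_0$. Indeed, the lifts are
determined by $\tilde u_0$, and $v$ must precede $w$ exactly when
$s(\tilde v^{-1}\tilde w) > 0$. The lifts
$\tilde u_1, \dots, \tilde u_j, \zeta\tilde u_0$ show that $(u_1, \dots, u_j, u_0)$
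is positive. The last assertion is clear.
\end{proof}

\subsection{The operator $S$}

Let $E$ be a vector space over $K$. A \textbf{cochain} of degree $j$ is an
$E$-valued function on enumerated $j$-simplices of $Y$ which is alternating and
\emph{invariant under $\overline\Gamma$}. Only the degrees $j \le m$ will be needed.
For $\sigma = (u_0, \dots, u_j)$, we write $\sigma^i$, $\sigma^{ii'}$, and so on, for
the sequences obtained by deleting the vertices with the indicated positions. The
coboundary is $\delta a(\sigma) = \sum_i (-1)^i a(\sigma^i)$. We write $a \sim a'$
if $a - a' = \delta b$ for some cochain $b$ in the above sense.

Given $\sigma$, we set $x_i = x(u_i)$. We denote by $\bar x \in K^m$ the mean of the
$x_i$, and we set $\xi_i = x_i - \bar x$. For a cochain $a$ of degree $j \le m-2$,
the formula
$$
Sa(\sigma) = \sum_{i < i'} (-1)^{i+i'+1} \, \omega(\xi_i, \xi_{i'}) \, a(\sigma^{ii'})
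$$
defines a cochain of degree $j+2$. An alternating $j$-linear form $\psi$ on $K^m$
defines a scalar cochain
$$
[\psi](\sigma) = \psi(x_1 - x_0, \dots, x_j - x_0).
$$
Wedge products are normalized so that the product of the $m$ coordinate forms is
$\det$. In particular $\omega^r \wedge \chi = r! \det$.

\begin{lem}\label{lem:S}
\begin{enumerate}[label=(\roman*)]
\item\label{S1} We have $S[\psi] = [\omega \wedge \psi]$.
\item\label{S2} If $b$ has degree $j \le m-3$, then
$(j+3)\,\delta S b = (j+1)\, S \delta b$. In particular, $a \sim a'$ implies
$Sa \sim Sa'$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{S1} Pull back $\omega$ and $\psi$ to $K \oplus K^m$, and let $\theta$ be the
first coordinate on this space. Then $[\psi]$ is the value of $\theta \wedge \psi$
on the vectors $(1,x_i)$. This value does not change when all the $x_i$ are
translated by the same vector. By the shuffle formula for wedge products,
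$S[\psi](\sigma)$ is therefore the value of $\omega \wedge \theta \wedge \psi$ on the
vectors $(1,\xi_i)$, which is $[\omega\wedge\psi](\sigma)$.

\ref{S2} Let $\sigma$ have $j+4$ vertices, and write
$\omega_{ii'} = \omega(\xi_i,\xi_{i'})$. Fix $h < i < l$, and set
$\Delta = \omega_{hi} - \omega_{hl} + \omega_{il}$. The coefficient of
$b(\sigma^{hil})$ in $S\delta b(\sigma)$ is $(-1)^{h+i+l+1}\Delta$.

The mean attached to the face $\sigma^l$ is $\bar x - \xi_l/(j+3)$. In
$Sb(\sigma^l)$, the number $\omega_{hi}$ is thus replaced by
$$
\omega_{hi}^{\,l} = \omega_{hi} + \frac{\omega_{li} + \omega_{hl}}{j+3},
$$
and similarly for the other faces. The coefficient of $b(\sigma^{hil})$ in
$\delta S b(\sigma)$ is $(-1)^{h+i+l+1}$ times
$$
\omega_{hi}^{\,l} - \omega_{hl}^{\,i} + \omega_{il}^{\,h}
= \Delta - \frac{2\Delta}{j+3} = \frac{j+1}{j+3} \, \Delta . \qedhere
$$
\end{proof}

\subsection{The determinant is not a coboundary}

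Let $X$ be the standard triangulation of $\R^m$. Its vertex set is $\Z^m$, and its
maximal simplices are obtained by starting from a vertex and adding the $m$ basis
vectors one at a time, in any order. For a simplex $\tau$ of $X$, let $Y_\tau$ be
the full subcomplex of $Y$ on those $u$ for which $x(u)$ is a vertex of $\tau$.
All chains have coefficients in $K$. The next proof is a common covering argument
for flag complexes; compare \cite{Mesh--01}.

\begin{lem}\label{lem:acyclic}
The reduced homology of $Y_\tau$ vanishes in degrees less than $m$.
\end{lem}

\begin{proof}
Fix a vertex $y$ of $\tau$. For $0 \le i \le m$, let $w_i$ be the image of
$(y, 4qi)$ in $\overline\Gamma$. Since $T = 4(m+1)q$, these vertices are pairwise
adjacent. Let $Y_i$ be the full subcomplex of $Y_\tau$ on $w_i$ and its neighbours.
Any intersection of some of the $Y_i$ is a cone, with any of the corresponding $w_i$
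as apex. By the Mayer--Vietoris sequence, $\bigcup_i Y_i$ is acyclic.

Let $u$ be a vertex of $Y_\tau$. We have $|x(u) - y| \le 1$, and the residues
$s(u^{-1}w_i)$ modulo $T$ are equally spaced at distance $4q$. At most one of them is
represented in the open interval $(-2q, 2q)$. Hence $u$ lies in all the $Y_i$ but at
most one. Every simplex of $Y_\tau$ with at most $m$ vertices is therefore contained
in some $Y_i$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:det}
Let $w \in E$. If the cochain $[\det] \, w$ is a coboundary, then $w = 0$.
\end{prop}

\begin{proof}
Let $\overline\Gamma$ act on $X$ by translations, through $x$. The stabilizer of
every simplex is the group $\ker x$, of order $T$. We construct an equivariant chain
map $\Psi$ from the oriented chains of $X$ to those of $Y$, with $\Psi(\tau)$
supported in $Y_\tau$. For a vertex $\tau$, let $\Psi(\tau)$ be the average of the
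$T$ vertices of $Y_\tau$. In higher dimensions, choose one simplex $\tau$ in each
orbit. By induction, $\Psi(\partial\tau)$ is a reduced cycle of $Y_\tau$ invariant
under $\ker x$. It bounds a chain of $Y_\tau$, by Lemma~\ref{lem:acyclic}.
Let $\Psi(\tau)$ be the average of that chain over $\ker x$, and extend by
equivariance.

The map $x \colon Y_\tau \to \tau$ is simplicial, and it sends $\Psi(\tau)$ to a
multiple of $\tau$. Taking boundaries, we see by induction that this multiple is
$\tau$ itself. Since $[\det]$ depends only on the images of vertices under $x$, we
have $[\det](\Psi(\tau)) = 1$ for every positively oriented $m$-simplex $\tau$.

Let $\Theta$ be the sum of the $m!$ positively oriented $m$-simplices in the unit
cube. Its boundary is a sum of differences between a simplex and a translate of it.
Hence $\delta b(\Psi(\Theta)) = b(\Psi(\partial\Theta)) = 0$ for every cochain $b$ of
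degree $m-1$, by invariance. On the other hand, $[\det]\,w$ takes the value $m! \, w$
on $\Psi(\Theta)$.
\end{proof}

\section{On the action of the central element $z$}\label{Section:reps}

Let $\rho$ be a representation of $L \otimes K$ on a space $M$. In this section,
cochains take their values in $E = \End(M)$.

\subsection{Products attached to signed simplices}

Let $\sigma = (u_0, \dots, u_j)$ be a positive enumeration with $j \ge 1$, and let
$\iota \colon \{u_0, \dots, u_j\} \to I$ be injective. Reading subscripts modulo
$j+1$, we define the \textbf{arrows}
$$
e_i = E_{\iota(u_i) \, \iota(u_{i+1})} \big( g(u_i, u_{i+1}) \big) \in L
\qquad (0 \le i \le j).
$$
Two arrows commute unless they are cyclically consecutive.

Let $\varepsilon \colon \{u_0, \dots, u_j\} \to \{+,-\}$ be non-constant. A linear
order on the arrows is called \textbf{admissible} if, for each $i$, the arrow
$e_{i-1}$ comes before $e_i$ when $\varepsilon(u_i) = +$, and after $e_i$ when
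$\varepsilon(u_i) = -$. As $\varepsilon$ is not constant, these conditions do not
form a directed cycle, so that admissible orders exist. Any two of them differ by
exchanges of commuting arrows. The product of the $\rho(e_i)$, from left to right in
an admissible order, is thus well defined. We denote by $F(\sigma, \varepsilon)$ its
average over all injective maps $\iota$. This operator depends only on the simplex
and on $\varepsilon$, and it is invariant under $\overline\Gamma$.

\begin{lem}\label{lem:delete}
Let $j \ge 2$, and let $\varepsilon$ be a non-constant sign function on $\sigma^i$.
Let $\varepsilon^\pm$ be its extension to $\sigma$ with value $\pm$ at $u_i$. Then
$$
F(\sigma, \varepsilon^+) - F(\sigma, \varepsilon^-) = F(\sigma^i, \varepsilon).
$$
\end{lem}

\begin{proof}
Fix $\iota$. By Lemma~\ref{lem:cyclic}, we have
$g(u_{i-1},u_i)\,g(u_i,u_{i+1}) = g(u_{i-1},u_{i+1})$. The three indices involved are
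distinct, so $e = [e_{i-1}, e_i]$ is the arrow of $\sigma^i$ from $u_{i-1}$ to
$u_{i+1}$. Take an admissible order for $(\sigma^i, \varepsilon)$. Replacing $e$ by
the pair $e_{i-1}, e_i$ [respectively $e_i, e_{i-1}$] gives an admissible order for
$\varepsilon^+$ [respectively $\varepsilon^-$]. This proves the identity before
averaging. It remains to note that the restriction of a uniformly distributed
injective map is uniformly distributed.
\end{proof}

\subsection{The cocycles $a_j$}

For a positive enumeration $\sigma = (u_0, \dots, u_j)$ with $j \ge 1$, we denote by
$F^+(\sigma)$ [respectively $F^-(\sigma)$] the value of $F$ when each $u_i$ has the
sign of $(-1)^i$ [respectively $(-1)^{i+1}$].

\begin{lem}\label{lem:telescope}
For a positive enumeration $\sigma = (u_0, \dots, u_j)$ with $j \ge 2$, we have
$$
\sum_{i=0}^j (-1)^i F^+(\sigma^i) = \sum_{i=0}^j (-1)^i F^-(\sigma^i)
= F^+(\sigma) - F^-(\sigma).
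$$
\end{lem}

\begin{proof}
For $0 \le i \le j+1$, let $\varepsilon_i$ give $u_h$ the sign of $(-1)^h$ if
$h < i$, and that of $(-1)^{h+1}$ if $h \ge i$. The functions $\varepsilon_i$ and
$\varepsilon_{i+1}$ differ only at $u_i$. By Lemma~\ref{lem:delete},
\begin{align*}
F(\sigma, \varepsilon_{i+1}) - F(\sigma, \varepsilon_i) &= (-1)^i F^+(\sigma^i), \\
F(\sigma, -\varepsilon_i) - F(\sigma, -\varepsilon_{i+1}) &= (-1)^i F^-(\sigma^i).
\end{align*}
Now sum over $i$.
\end{proof}

For $j$ odd and $\sigma = (u_0, \dots, u_j)$ positive, we set
$$
a_j(\sigma) = F^+(\sigma) - F^-(\sigma).
$$
Moving $u_0$ to the last place is an odd permutation, and it exchanges $F^+$ and
$F^-$. By Lemma~\ref{lem:cyclic}, the function $a_j$ therefore extends uniquely to a
cochain. By Lemma~\ref{lem:telescope}, we have $\delta a_j = 0$.

\begin{lem}\label{lem:ends}
We have $a_1 = [\chi] \, \rho(z)$. If $\dim M < k^{(r+1)/2}$, then $a_m = 0$.
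\end{lem}

\begin{proof}
The operator $a_1(u_0,u_1)$ is the average of $\rho([e_1,e_0])$. With
$\alpha = \iota(u_0)$ and $\beta = \iota(u_1)$, we have
$$
[e_1, e_0] = E_{\beta\beta}(\zeta) - E_{\alpha\alpha}(\zeta) + \chi(x_1 - x_0) \, z .
$$
The first two terms cancel in the average.

A simplex of dimension $m$ has $2r+2$ vertices, and the signs defining $F^\pm$
alternate around the whole cycle. Each of the $r+1$ arrows leading from a negative
vertex to a positive one comes before both its neighbours. These arrows can thus be
placed first in an admissible order. Their indices are pairwise distinct, so the
product vanishes by Lemma~\ref{lem:vanish}.
\end{proof}

The next proposition connects the two ends of the sequence $a_1, a_3, \dots, a_m$.
It is here that the twisting of $\Gamma$ by $\omega$ is used.

\begin{prop}\label{prop:period}
For $j$ even with $2 \le j \le m-1$, we have
$$
S a_{j-1} \sim (j+1) \, T \, a_{j+1}.
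$$
\end{prop}

\begin{proof}
Write $a = a_{j-1}$. Let $\sigma = (u_0, \dots, u_j)$ be a positive enumeration,
with lifts $\tilde u_i$, and let $s_i = s(\tilde u_i)$. We set
$$
G(\sigma) = F^+(\sigma) + F^-(\sigma), \qquad
H(\sigma) = \sum_{i=0}^j (-1)^i \big( s_i - \omega(\bar x, x_i) \big) \, a(\sigma^i).
$$
Multiplying all the lifts on the left by $(v,t) \in \Gamma$ adds the same scalar
$t - \omega(\bar x, v)$ to each $s_i - \omega(\bar x,x_i)$. Since $\delta a = 0$, it
follows that $H$ is independent of the lifts and invariant under $\overline\Gamma$.

\smallskip

We claim that $b = TG - H$ extends to a cochain. Let
$\sigma' = (u_1, \dots, u_j, u_0)$. This is an even permutation of $\sigma$, so it
suffices to show that $b(\sigma') = b(\sigma)$. The sign functions defining
$F^+(\sigma')$ and $F^-(\sigma)$ differ only at $u_0$, and so do those defining
$F^-(\sigma')$ and $F^+(\sigma)$. Lemma~\ref{lem:delete} gives
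$$
F^+(\sigma') - F^-(\sigma) = F^+(\sigma^0), \qquad
F^-(\sigma') - F^+(\sigma) = -F^-(\sigma^0).
$$
Hence $G(\sigma') - G(\sigma) = a(\sigma^0)$. In passing to $\sigma'$, the lift
$\tilde u_0$ is replaced by $\zeta\tilde u_0$, so that $s_0$ increases by $T$.
As $a$ is alternating, the other terms of $H$ are only permuted. Thus
$H(\sigma') - H(\sigma) = T a(\sigma^0)$, and the claim is proved.

\smallskip

Let now $\sigma = (u_0, \dots, u_{j+1})$ be positive, and use the same lifts for all
its faces. By Lemma~\ref{lem:telescope},
$$
\sum_{l} (-1)^l G(\sigma^l) = 2 \, a_{j+1}(\sigma).
$$
The mean attached to $\sigma^l$ is $\bar x - \xi_l/(j+1)$. The weight of the vertex
$u_i$ in $H(\sigma^l)$ is therefore
$$
\big( s_i - \omega(\bar x, x_i) \big) + \frac{\omega(\xi_l, \bar x)}{j+1}
+ \frac{\omega(\xi_l, \xi_i)}{j+1}.
$$
In $\sum_l (-1)^l H(\sigma^l)$, this weight multiplies $a(\sigma^{il})$, with the
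sign $(-1)^{i+l}$ if $i < l$ and the opposite sign if $i > l$. The first term of the
weight depends only on $i$, and the second only on $l$. Both contribute $0$, because
$\delta a = 0$. We are left with
$$
\sum_l (-1)^l H(\sigma^l)
= \frac{2}{j+1} \sum_{i < l} (-1)^{i+l+1} \omega(\xi_i,\xi_l) \, a(\sigma^{il})
= \frac{2}{j+1} \, Sa(\sigma).
$$
Thus $\delta b = 2T a_{j+1} - \frac{2}{j+1} Sa$, as required.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:hard}}

\begin{proof}[Proof of Theorem~\ref{thm:hard}\ref{hard2}]
Start from $a_1 = [\chi]\rho(z)$, and apply Proposition~\ref{prop:period} and
Lemma~\ref{lem:S} a total of $r$ times. We obtain a non-zero scalar $\lambda \in K$
such that
$$
\lambda \, a_m \sim [\omega^r \wedge \chi] \, \rho(z) = r! \, [\det] \, \rho(z).
$$
If $\dim M < k^{(r+1)/2}$, then $a_m = 0$ by Lemma~\ref{lem:ends}. Hence
$\rho(z) = 0$ by Proposition~\ref{prop:det}.
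\end{proof}

\section{On the size of universal groups}\label{Section:end}

\subsection{From groups to Lie algebras}

We use the Lazard correspondence \cite{Laza--54}; see also
\cite[Chapter 10]{Khuk--98}. The Baker--Campbell--Hausdorff formula defines an
isomorphism from the category of nilpotent Lie rings of $p$-power order and class
less than $p$ to that of finite $p$-groups of class less than $p$. It preserves
underlying sets, nilpotency classes and orders of elements.

\begin{lem}\label{lem:transfer}
Let $r$, $k$, $m$, $d$ be as in Theorem~\ref{thm:hard}, and let $n \ge 2d$.
\begin{enumerate}[label=(\roman*)]
\item\label{tr1} If $K$ has characteristic zero, then $u_K(n) + 1 \ge k^{(r+1)/2}$.
\item\label{tr2} Let $G$ be a group of order $p^N$ containing every group of order
$p^n$, exponent $p$ and class at most $8m+9$. If $p > 2^{nN+1}$, then
$N + 1 \ge k^{(r+1)/2}$.
\end{enumerate}
\end{lem}

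\begin{proof}
\ref{tr1} Adding abelian summands, we see that an $n$-universal Lie algebra contains
$(L \otimes K)_t$ for all $t \in K$. Since $K$ is infinite, the assertion follows from
Proposition~\ref{prop:many} and Theorem~\ref{thm:hard}\ref{hard2}.

\ref{tr2} We have $p > N \ge n \ge 2d$. Thus $G$ has class less than $p$, and so do
the Lie algebras $(L \otimes \F_p)_t$ for $t \in \F_p$. Let $P_t$ be the group
corresponding to $(L \otimes \F_p)_t$. It has order $p^{2d-1}$, exponent $p$ and
class at most $8m+9$. Its product with a suitable elementary abelian group has order
$p^n$, so $P_t$ embeds in $G$.

Let $\mathfrak g$ be the Lie ring of $G$, and set
$U = \{ y \in \mathfrak g \mid py = 0 \}$. This is a Lie algebra over $\F_p$ of
dimension at most $N$. It contains a copy of $(L \otimes \F_p)_t$ for each of the $p$
values of $t$, and $p > 2^{2dN+1}$. We conclude again by
Proposition~\ref{prop:many} and Theorem~\ref{thm:hard}\ref{hard2}.
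\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}, \ref{thm:class} and~\ref{thm:Lie}}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:Lie}]
Let $n$ be large. Let $m = 2r+1$ be the largest odd integer with $m^{5m} \le n$, and
set $k = m^m$. By Theorem~\ref{thm:hard}\ref{hard1}, we have $2d \le 2m^{4m} \le n$.
As $n$ tends to infinity,
$$
m \log m = \big( \tfrac15 + o(1) \big) \log n
\qquad \text{and} \qquad
m = \big( \tfrac15 + o(1) \big) \frac{\log n}{\log\log n}.
$$
Therefore
$$
k^{(r+1)/2} = m^{m(m+1)/4} = n^{(1/100 + o(1)) \log n/\log\log n}.
$$
Fix $c$ with $0 < c < 1/100$. Theorem~\ref{thm:Lie} follows from
Lemma~\ref{lem:transfer}\ref{tr1}. Let now $N = f_p(n)$. Either
$N \ge (\log_2 p - 1)/n$, or $p > 2^{nN+1}$ and Lemma~\ref{lem:transfer}\ref{tr2}
applies. This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We start with the upper bound, for $p > \kappa$. A group $P$ of order $p^n$, exponent
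$p$ and class at most $\kappa$ corresponds to a Lie algebra $\mathfrak p$ of
dimension $n$ over $\F_p$. Let $J$ be the augmentation ideal of its enveloping
algebra $\mathcal U$. By Birkhoff's Theorem \cite{Birk--37}, the algebra
$\mathfrak p$ embeds in $\mathcal U/J^{\kappa+1}$, whose dimension is at most
$D = (n+1)^\kappa$. The exponential map embeds $P$ in the group of units of this
quotient, hence in $\mathrm{GL}_D(\F_p)$. The Sylow $p$-subgroups of the latter group
are all isomorphic, and have order at most $p^{D^2}$. Thus
$f_p(n,\kappa) \le (n+1)^{2\kappa}$.

For the lower bound, take $r = 4a-1$, so that $8m+9 = \kappa$, and take
$k = \lfloor (n/2C_m)^{1/2} \rfloor$, so that $2d \le n$. Set $N = f_p(n,\kappa)$.
By the upper bound, we have $p > 2^{nN+1}$ for $p$ large.
Lemma~\ref{lem:transfer}\ref{tr2} gives $N \ge k^{2a} - 1$, which is at least
$c_a n^a$ for $n$ large.
\end{proof}

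\subsection{The case of a fixed prime}

The term $\log_2 p$ in Theorem~\ref{thm:main} cannot be removed by a closer study of
the groups $P_t$.

\begin{exe}\label{exe:binary}
Let $L$ be a Lie algebra of dimension $d$ over $\F_p$ with a non-zero central element
$z$, and let $e = \lfloor \log_2 p \rfloor$. Form the direct sum of $e+2$ copies of
$L$, with central elements $z_*, z_0, \dots, z_e$. Let $U$ be its quotient by the
relations $z_i = 2^i z_*$. For $t \in \{1, \dots, p\}$ with binary digits
$t_0, \dots, t_e$, the map
$$
L \oplus L \to U, \qquad (x,y) \mapsto (y, t_0 x, \dots, t_e x)
$$
is a homomorphism, because each $t_i$ is $0$ or $1$. Its kernel is $\F_p(z,-tz)$.
Thus $U$ contains all the $L_t$, and its dimension is at most $(\log_2 p + 2)d$.
\end{exe}

The following part of Kohl's problem therefore calls for other families of groups.

\begin{ques}
Is $f_2(n)$ bounded by a polynomial in $n$?
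\end{ques}

\end{document}
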